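\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}
\renewcommand{\thesubsection}{\arabic{section}.\Alph{subsection}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pr}{\mathsf{p}}
\newcommand{\de}{\mathsf{d}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\supp}{\mathrm{supp}}
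\newcommand{\spn}{\mathrm{span}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\err}{\mathrm{err}}

\title{The Local Lemma with Infinite Degrees in Measure and Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernshteyn proved measurable and Baire-measurable versions of the Symmetric Lov\'asz Local Lemma under the condition $\pr(\de+1)^8\le 2^{-15}$, and asked whether the General Local Lemma has a Baire-measurable version. We treat problems in which a variable may lie in infinitely many constraints, assuming Shearer's condition with a slack factor $\lambda^k$, $\lambda>1$, for constraints on $k$ variables. For category, we show that the lemma fails in general, and we characterize the hypergraphs on which it holds. They include every hypergraph whose edges are connected subsets of a locally finite Borel graph. For measure, we show that the lemma holds if each point lies in $e^{o(k)}$ forbidden patterns of size $k$, and that no larger growth rate suffices. Bernshteyn's theorem is a special case of these results.
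\end{abstract}

\maketitle

\section{Introduction}

The Lov\'asz Local Lemma (the LLL) \cite{EL} produces a coloring that satisfies a family of constraints, provided that each constraint is unlikely to fail and the constraints do not overlap too heavily. When the set being colored is a standard Borel space, one would like the coloring to be measurable or Baire-measurable. Bernshteyn \cite[Theorem 2.20]{Ber23} showed that either can be arranged for constraints of bounded size when
\begin{equation}\label{eq:old}
\pr(\de+1)^8\le 2^{-15}.
\end{equation}
Here $\pr$ bounds the probability that a random coloring violates a given constraint, and $\de$ bounds the number of other constraints that it overlaps.

The finiteness of $\de$ excludes many classical uses of the LLL. To avoid repetitions along paths, or long monochromatic progressions, one must forbid patterns of all sizes, and then every point lies in infinitely many constraints. Such problems call for the General LLL. That lemma can fail measurably \cite{Ber19}, and whether it has a Baire-measurable version was left open in \cite[Open Problem 2.22]{Ber23}.

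We extend Bernshteyn's theorem to infinite degrees and locate the limit of each extension. Our numerical assumption is that the hypothesis of the General LLL, or just Shearer's condition, survives when the probability of each constraint on $k$ variables is multiplied by $\lambda^k$, for some $\lambda>1$. Under this assumption we prove the following.

\begin{enumerate}[label=(\Alph*)]
\item A Baire-measurable solution need not exist. One does exist if, for every $\epsilon>0$, the space is a countable union of Borel sets, each occupying at most an $\epsilon$-fraction of every large constraint. Up to a meager set, this describes exactly the hypergraphs on which the lemma holds. (Theorems~\ref{theo:Baire} and~\ref{theo:iff}.)
\item A measurable solution exists if the number of forbidden patterns of size $k$ through each point is subexponential in $k$. This fails for every larger growth rate. (Theorems~\ref{theo:meas} and~\ref{theo:sharp}.)
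\end{enumerate}

Here are two consequences, proved in \S\ref{sec:appl}. A vertex coloring is \emph{nonrepetitive} if there is no path whose first and second halves carry the same sequence of colors.

\begin{theo}\label{theo:Thue}
For every $\epsilon>0$ and all sufficiently large $\Delta$, every Borel graph of maximum degree at most $\Delta$ on a Polish space has a Baire-measurable nonrepetitive coloring with $\lceil(1+\epsilon)\Delta^2\rceil$ colors.
\end{theo}

\begin{theo}\label{theo:AP}
Let $h\colon\N^+\to\N$ satisfy $h(d)/\log d\to\infty$. There is $k_0$ such that for every free Borel action of $\Z$ on a standard probability space $(X,\mu)$, some $\mu$-measurable $2$-coloring of $X$ makes none of the sets $\{(dn)\cdot x: 0\le n<h(d)+k_0\}$, $x\in X$, $d\ge1$, monochromatic.
\end{theo}

Theorem~\ref{theo:Thue} asymptotically matches the bound of Dujmovi\'c, Joret, Kozik, and Wood \cite{DJKW} for finite graphs, which sharpened that of \cite{AGHR}. Theorem~\ref{theo:AP} is a measurable relative of a theorem of Beck \cite{Beck80}. Its Baire-measurable analog is false for every $h$.

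The proofs keep the overall plan of \cite{Ber23}: reduce the problem to one with much better parameters, fix some variables, and repeat. Our reduction uses the Moser--Tardos algorithm \cite{MT} in place of a distributed algorithm, and it forbids large witnesses in the table of random values. This device appears in the derandomization of Chandrasekaran, Goyal, and Haeupler \cite{CGH}, and a related reduction is used by Bernshteyn and Yu \cite{BY}. Other borrowed ideas are credited where they occur.

We state the main results in \S\ref{sec:main} and give applications and counterexamples in \S\ref{sec:appl}. The reduction is set up in \S\ref{sec:MT}. Category is treated in \S\ref{sec:Baire} and measure in \S\ref{sec:meas}.

\section{Main definitions and results}\label{sec:main}

\subsection{Constraint satisfaction problems and slack}

We follow the framework of \cite{Ber23}. Fix an integer $m\ge2$. A \emph{constraint} on a set $X$ is a set $B$ of maps from a finite set $\dom(B)\subseteq X$ to $[m]=\{1,\dots,m\}$. These maps are its \emph{forbidden patterns}, and $f\colon X\to[m]$ \emph{violates} $B$ if $f|\dom(B)\in B$. The \emph{size} and the \emph{probability} of $B$ are
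\[
\|B\|=|\dom(B)|\qquad\text{and}\qquad \P[B]=|B|/m^{\|B\|}.
\]
We write $B\ni x$ for $x\in\dom(B)$. A \emph{constraint satisfaction problem} (CSP) is a set $\B$ of constraints; those with no forbidden patterns are always discarded. A \emph{solution} violates no member of $\B$, and $\Sol(\B)$ is the set of solutions. If $X$ is standard Borel, so is the set of all constraints, and we may speak of \emph{Borel} CSPs.

The domains of the constraints are the edges of a hypergraph $\cH(\B)$. We call $\B$ \emph{locally finite} if each point lies in finitely many edges. A set is \emph{invariant} for a hypergraph if it is a union of connected components, and the \emph{saturation} of a set is its least invariant superset.

Nonnegative numbers $(q_B)_{B\in\B}$ satisfy \emph{Shearer's condition} \cite{She} if $\sum_{I}\prod_{B\in I}(-q_B)>0$ for every finite $\mathscr F\subseteq\B$, where $I$ ranges over the subsets of $\mathscr F$ whose members have pairwise disjoint domains.

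\begin{defn}
A CSP $\B$ \emph{has slack} if the numbers $\lambda^{\|B\|}\P[B]$ satisfy Shearer's condition for some $\lambda>1$.
\end{defn}

The hypothesis of the General LLL implies Shearer's condition (see \cite{SS,HV}). Thus $\B$ has slack if there are $\lambda>1$ and $\eta\colon\B\to[0,1)$ with
\begin{equation}\label{eq:GLLL}
\lambda^{\|B\|}\,\P[B]\le\eta(B)\prod_{B'}(1-\eta(B'))\qquad\text{for all }B\in\B,
\end{equation}
the product being over the $B'\ne B$ whose domains meet $\dom(B)$. A convenient special case is that no domain is empty and, for some $1<\lambda\le2$,
\begin{equation}\label{eq:light}
\sum_{B\ni x}\lambda^{2\|B\|}\,\P[B]\le\tfrac12\log\lambda\qquad\text{for all }x\in X.
\end{equation}
Indeed, take $\eta(B)=\lambda^{2\|B\|}\P[B]$ and use $1-\eta\ge e^{-2\eta}$.

\subsection{Baire-measurable solutions}

\begin{defn}
Let $\cH$ be a hypergraph on a standard Borel space $X$. A set $A\subseteq X$ is \emph{$\epsilon$-thin} if there is $k_0$ such that $|A\cap D|\le\epsilon|D|$ for every edge $D$ with $|D|\ge k_0$. We call $\cH$ \emph{dispersed} if, for every $\epsilon>0$, $X$ is a countable union of $\epsilon$-thin Borel sets.
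\end{defn}

\begin{exmp}\label{ex:conn}
Suppose that $G$ is a locally finite Borel graph and every edge $D$ of $\cH$ lies in a $G$-connected set of at most $C|D|$ vertices, for a constant $C$. Then $\cH$ is dispersed. Indeed, $X$ is a countable union of Borel sets whose points are pairwise more than $2R$ apart in $G$ \cite{KST}, and such a set meets a connected set of size $n$ in at most $\max\{1,n/R\}$ points. In particular, locally finite Borel hypergraphs are dispersed.
\end{exmp}

\begin{theo}[Baire-measurable General LLL]\label{theo:Baire}
Let $\B$ be a Borel CSP with slack on a Polish space. If the restriction of $\cH(\B)$ to some invariant comeager Borel set is dispersed, then $\B$ has a Baire-measurable solution.
\end{theo}

\begin{theo}[Characterization]\label{theo:iff}
Let $\cH$ be a Borel hypergraph with finite nonempty edges on a Polish space. Assume that each point lies in countably many edges and that saturations of meager sets are meager. The following are equivalent:
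\begin{enumerate}[label=\textup{(\roman*)}]
\item every Borel CSP $\B$ with slack and with $\cH(\B)\subseteq\cH$ has a Baire-measurable solution;
\item the restriction of $\cH$ to some invariant comeager Borel set is dispersed.
\end{enumerate}
\end{theo}

The assumptions on $\cH$ hold whenever its edges lie within the orbits of a countable group of homeomorphisms. Example~\ref{ex:prog} is an explicit CSP that satisfies \eqref{eq:GLLL} and has no Baire-measurable solution. So the unrestricted form of \cite[Open Problem 2.22]{Ber23} has a negative answer.

\subsection{Measurable solutions}

The number of forbidden patterns of size $k$ through a point $x$ is
\[
\nn_k(x)=\sum\{|B|: B\in\B,\ B\ni x,\ \|B\|=k\}.
\]
We call $\B$ \emph{subexponential} if $\limsup_k \nn_k(x)^{1/k}\le1$ for every $x$. No uniformity in $x$ is required, so locally finite CSPs are subexponential.

\begin{theo}[Measurable General LLL]\label{theo:meas}
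A subexponential Borel CSP with slack on $X$ has a $\mu$-measurable solution for every probability Borel measure $\mu$ on $X$.
\end{theo}

\begin{theo}[Sharpness]\label{theo:sharp}
Let $a_k\ge0$ and $\limsup_k a_k^{1/k}>1$. There is a Borel CSP on a standard probability space that satisfies \eqref{eq:GLLL}, has $\nn_k(x)\le a_k$ for all $k$ and $x$, and has no measurable solution.
\end{theo}

\subsection{Comparison with prior work}

Suppose the constraints have bounded size and $\de<\infty$. Then $\B$ is locally finite, and it has slack if $e\pr(\de+1)\le1$, or if $\de\ge2$ and $\pr<(\de-1)^{\de-1}/\de^{\de}$ \cite{She}. Theorems~\ref{theo:Baire} and~\ref{theo:meas} therefore contain \cite[Theorem 2.20]{Ber23}, with Shearer's bound in place of \eqref{eq:old}.

Several other descriptive versions of the LLL are known for finite $\de$. The Borel lemma of Bernshteyn and Weilacher \cite{BW} yields Baire-measurable solutions when $\pr(\de+1)^2\le e^{-2}$. Borel solutions exist under growth restrictions \cite{CGMPT,BY}. Recent progress on the distributed LLL \cite{FGHMN} concerns a polynomial condition on $\pr$ and $\de$.

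For infinite degrees, the closest earlier work is \cite{Ber19}. It proves the General LLL for problems induced by the Bernoulli shift on $[0,1]^\Gamma$ and shows that, for other actions, entropy is an obstruction. Theorem~\ref{theo:sharp} is an elementary instance of that obstruction. Rumyantsev and Shen \cite{RS} obtain computable solutions with up to $2^{\alpha k}$ binary patterns of size $k$ through a point, for $\alpha<1$ and $k$ large, so the measurable threshold is lower than the computable one. Baire-measurable solvability of arbitrary subshifts over the shift action is studied in \cite{Ber21}.

Our results have two limitations. They say nothing about CSPs without slack, although Proposition~\ref{prop:noslack} shows that this hypothesis cannot simply be dropped. Also, the condition for measure is optimal as a growth bound, but it does not characterize individual hypergraphs as Theorem~\ref{theo:iff} does.

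\section{Applications and counterexamples}\label{sec:appl}

\subsection{Repetitions and progressions}

\begin{proof}[Proof of Theorem~\ref{theo:Thue}]
Let $m=\lceil(1+\epsilon)\Delta^2\rceil$. For each path on $2n$ vertices, forbid its repetitive colorings. This constraint has probability $m^{-n}$, and a vertex lies on at most $n\Delta^{2n-1}$ such paths. Fix $1<\lambda\le2$ with $\lambda^4<1+\epsilon$. The sum in \eqref{eq:light} is at most $\Delta^{-1}\sum_n n(\lambda^4/(1+\epsilon))^n$, which tends to $0$ as $\Delta\to\infty$. Now apply Example~\ref{ex:conn} and Theorem~\ref{theo:Baire}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:AP}]
Forbid the two constant patterns on each of the given sets. Then $\nn_k(x)=0$ for $k<k_0$, and $\nn_k(x)\le 2k\,|\{d:h(d)\le k\}|=e^{o(k)}$. Hence \eqref{eq:light} holds with $\lambda=2^{1/4}$ once $k_0$ is large, and Theorem~\ref{theo:meas} applies.
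\end{proof}

\subsection{Two examples on the odometer}

Let $m=2$ and let $X=\Z_2$ be the $2$-adic integers with Haar measure $\mu$. In both examples we choose $100\le k_1<k_2<\cdots$, all constraints have one of the sizes $k_j$, and $\nn_{k_j}(x)\le2^{k_j/4}$. Consequently \eqref{eq:light} holds with $\lambda=2^{1/8}$.

\begin{exmp}\label{ex:prog}
For all $x$ and $j$, forbid the constant patterns on $\{x+2^jn:0\le n<k_j\}$. A Baire-measurable function is constant on a comeager subset of some coset of some $2^j\Z_2$. Translations are homeomorphisms, so this subset contains one of the chosen progressions. Thus there is no Baire-measurable solution, however fast the $k_j$ grow. Since $\nn_{k_j}(x)=2k_j$, there is a measurable solution by Theorem~\ref{theo:meas}.
\end{exmp}

\begin{exmp}[Proof of Theorem~\ref{theo:sharp}]\label{ex:int}
Fix $0<\alpha<1/10$ such that $a_k\ge e^{\alpha k}$ for infinitely many $k$. Choose $0<\delta<1/2$ so that $\sum_{i\le\delta k}\binom ki\le e^{\alpha k/2}$ for all $k$. Choose the $k_j$ so that $k_j2^{2^j}\le e^{\alpha k_j/2}$ and $a_{k_j}\ge e^{\alpha k_j}$. On each interval $\{x+n:0\le n<k_j\}$, forbid the patterns that differ from a $2^j$-periodic pattern in at most $\delta k_j$ places. Then $\nn_{k_j}(x)\le e^{\alpha k_j}$.

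If $f$ is measurable, then for some $j$ it agrees, off a set of measure less than $\delta$, with a function constant on the cosets of $2^j\Z_2$. As $\mu$ is translation-invariant, the two functions differ in fewer than $\delta k_j$ places on some interval of length $k_j$. So $f$ is not a solution. There is a Baire-measurable solution by Example~\ref{ex:conn} and Theorem~\ref{theo:Baire}.
\end{exmp}

\begin{prop}\label{prop:noslack}
There is a subexponential Borel CSP with a dispersed hypergraph that satisfies \eqref{eq:GLLL} with $\lambda=1$ and has no measurable and no Baire-measurable solution, for a suitable measure and Polish topology.
\end{prop}

\begin{proof}
Take the union of the two examples, with the same sequence $(k_j)$. For a constraint $B$ of size $k$, let $\eta(B)=2^{-k/2}$. Then $\sum_{B\ni x}\eta(B)\le1/20$, so the right side of \eqref{eq:GLLL} is at least $2^{-k/2}e^{-k/10}\ge2\,\P[B]$.

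Give $B$ its own $k^2$ new variables, and extend each pattern of $B$ by the value $1$ on them. On each new variable, add a constraint of size $1$ that forbids the value $2$, with $\eta$-value $1/(2-2\eta(B))$. These new constraints satisfy \eqref{eq:GLLL} with $\lambda=1$. For $B$, the left side is multiplied by $2^{-k^2}$, and the right side by at least $2^{-k^2}(1-2\eta(B))^{k^2}\ge2^{-k^2}/2$. So the inequality persists.

The new space is a countable disjoint union of copies of $\Z_2$, and we put $\mu$ on the original copy. That copy is $\epsilon$-thin for every $\epsilon$, and each other copy meets only edges of bounded size. The CSP is subexponential because the sizes grew from $k$ to $k+k^2$. Every solution is $1$ on the new variables, so it restricts to a solution of both examples.
\end{proof}

\section{Using the Moser--Tardos algorithm}\label{sec:MT}

In all the CSPs below, each point lies in countably many constraints. The objects we build are then Borel by the Luzin--Novikov theorem, with choices among finitely many options made using a Borel linear order. We also use that a locally finite Borel graph has a Borel proper coloring with countably many colors, and with finitely many if its degree is bounded \cite{KST}.

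\subsection{Heaps}

Let $\C$ be a CSP on $Y$ with no empty domains, equipped with a Borel integer-valued \emph{length} $\ell(B)\ge\|B\|$. Except in \S\ref{sec:Baire}, the length is just the size.

A \emph{heap} \cite{CF,Vie} is a word $t=B_1\cdots B_n$ in $\C$, taken up to swapping adjacent letters with disjoint domains. Its \emph{pieces}, the occurrences of letters, are partially ordered by declaring $B_i$ to be below $B_j$ when $i<j$ and their domains meet, and closing transitively. Put
\[
|t|=n,\qquad \ell(t)=\sum_i\ell(B_i),\qquad \P[t]=\prod_i\P[B_i],\qquad \supp(t)=\bigcup_i\dom(B_i).
\]
A \emph{pyramid} is a heap with exactly one maximal piece, its \emph{top}. A possibly empty heap is \emph{under} a finite set $D$ if all its maximal pieces meet $D$. So the pyramids with top $B$ are the heaps $tB$ with $t$ under $\dom(B)$, and the nonempty heaps under $\{y\}$ are the pyramids whose top contains $y$. For $\lambda\ge1$, let
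\[
H_\lambda(D)=\sum_{t\text{ under }D}\lambda^{\ell(t)}\P[t].
\]
Give each pyramid $t$ the weight $\kappa_\lambda(t)=\lambda^{\ell(t)}\P[t]/|t|$. Let $\kappa_\lambda(D)$ be the total weight of the pyramids whose support meets $D$, and $\kappa_\lambda(D,D')$ that of the pyramids whose support meets both $D$ and $D'$. The following identity is classical \cite{Vie}.

\begin{lemma}\label{lem:log}
$H_\lambda(D)=\exp\kappa_\lambda(D)$. In particular, $H_\lambda(D)\le\prod_{y\in D}H_\lambda(\{y\})$.
\end{lemma}

\begin{proof}
By monotone convergence, we may assume that $\C$ is finite. We work with formal power series in variables $q_B$, writing $q^t=\prod_i q_{B_i}$. A heap with a marked piece factors uniquely as a pyramid, topped by that piece, followed by an arbitrary heap. Hence
\[
\sum_t|t|\,q^t=\Big(\sum_{s\text{ pyramid}}q^s\Big)\Big(\sum_tq^t\Big),
\qquad\text{that is,}\qquad
\log\sum_tq^t=\sum_{s\text{ pyramid}}\frac{q^s}{|s|}.
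\]
Every heap also factors uniquely as a heap under $D$ followed by a heap whose support avoids $D$. Subtracting the last identity for the constraints that avoid $D$ from the one for $\C$ gives the claim formally. All coefficients are nonnegative, so we may substitute numbers.
\end{proof}

Call $\C$ \emph{$(\lambda,C)$-convergent} if $H_\lambda(\{y\})\le C$ for all $y$, and \emph{convergent} if this holds for some $\lambda>1$ and $C$. In that case each point lies in at most $Cm^k$ constraints of length at most $k$, since each has probability at least $m^{-k}$. Define
\[
\tail_\beta(K)=\sup_y\sum\big\{\ell(t)\beta^{\ell(t)}\P[t]: t\text{ a pyramid},\ y\in\supp(t),\ \ell(t)\ge K\big\}.
\]
If $\C$ is $(\lambda,C)$-convergent and $1\le\beta<\lambda$, then Lemma~\ref{lem:log} and $|t|\le\ell(t)$ give
\begin{equation}\label{eq:tail}
\tail_\beta(K)\le \log C\cdot\sup_{n\ge K}n^2(\beta/\lambda)^n\longrightarrow0\qquad\text{as }K\to\infty.
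\end{equation}
For $1<\beta\le2$, call $\C$ \emph{$\beta$-light} if no domain is empty and $\sum_{B\ni y}\beta^{2\ell(B)}\P[B]\le\frac12\log\beta$ for all $y$. We refer to this sum as the \emph{load} at $y$.

\begin{lemma}\label{lem:conv}
A CSP with slack is convergent for $\ell(B)=\|B\|$. A $\beta$-light CSP is $(\beta,\beta)$-convergent.
\end{lemma}

\begin{proof}
Suppose $q_B=\lambda^{\|B\|}\P[B]$ satisfies Shearer's condition. We use the known fact that $\sum_tq^t$ then converges when $t$ ranges over the heaps of a finite subfamily \cite{KS}; see also \cite{SS} and \cite[\S2]{Har}. Call a pyramid \emph{prime} if its top, and no other piece, contains $y$. A heap under $\{y\}$ factors uniquely as a product of primes, and every such product is under $\{y\}$. So the sum of $q^t$ over the primes of a finite subfamily is less than $1$, and the sum over all primes is at most $1$. Replacing $\lambda$ by $\sqrt\lambda$ lowers this sum to at most $\lambda^{-1/2}$. Hence $H_{\sqrt\lambda}(\{y\})\le(1-\lambda^{-1/2})^{-1}$.

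Now let $\C$ be $\beta$-light, and let $H^n$ be the part of $H_\beta$ coming from heaps with at most $n$ pieces. A heap under $\{y_1,\dots,y_k\}$ factors as $t_1\cdots t_k$ with $t_i$ under $\{y_i\}$. So if $H^n(\{y\})\le\beta$ for all $y$, then
\[
H^{n+1}(\{y\})\le1+\sum_{B\ni y}\beta^{\ell(B)}\P[B]\,\beta^{\|B\|}\le1+\tfrac12\log\beta\le\beta.\qedhere
\]
\end{proof}

\subsection{Stopping the algorithm}

A \emph{table} is a map $\omega\colon Y\times\N\to[m]$, and the points of $Y\times\N$ are its \emph{entries}. In a random table the values are independent and uniform. Let $t=B_1\cdots B_n$ be a heap of arbitrary constraints on $Y$. For each $y\in\dom(B_j)$, the piece $B_j$ \emph{reads} the entry $(y,|\{i<j:B_i\ni y\}|)$. Different pieces read different entries. Let $\hat t$ be the constraint on the set of all entries read that is violated when every piece is violated by the values it reads. Then $\P[\hat t\,]=\P[t]$ and $\|\hat t\,\|=\sum_j\|B_j\|$.

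The next lemma is the witness analysis of \cite{MT}, extended to arbitrary constraints as in \cite{HSS}. We schedule the resamplings so that late ones have long witnesses. We write $F_K(D)$ for $\bigcup_{y\in D}F_K(y)$.

\begin{lemma}\label{lem:MT}
Let $\C$ be a convergent Borel CSP on $Y$. For $K\ge1$ there are numbers $b_K$, Borel assignments of nonempty sets $F_K(y)\subseteq Y\times\N$ that increase with $K$, and maps $\rho_K$ from tables to $[m]^Y$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The value $\rho_K(\omega)(y)$ is a Borel function of $y$ and $\omega|F_K(y)$. Each $F_K(y)$ has at most $b_K$ elements, and each entry lies in at most $b_K$ of these sets. If $(y',i)\in F_K(y)$, then $y'$ is joined to $y$ by a chain of constraints of total length at most $b_K$.
\item Suppose $\rho_K(\omega)$ violates a constraint $E$ on $Y$, not necessarily in $\C$. Then $\omega$ violates $\widehat{tE}$ for some heap $t$ under $\dom(E)$ with $\dom(\widehat{tE})\subseteq F_K(\dom(E))$. If $E\in\C$, we also have $\ell(tE)\ge K$.
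\item For $J\le K$, let $\cL_{J,K}(y)$ be the finite set of pyramids $t$ under $\{y\}$ with $\ell(t)\ge J$ and $\dom(\hat t\,)\subseteq F_K(y)$. If $\rho_J(\omega)(y)\ne\rho_K(\omega)(y)$, then $\omega$ violates $\hat t$ for some $t\in\cL_{J,K}(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The constraints of a given length have an intersection graph of bounded degree. Split them into finitely many Borel classes, each with pairwise disjoint domains. Start with the assignment $y\mapsto\omega(y,0)$. To \emph{resample} a constraint is to move each of its variables to its next table entry. In one \emph{step} we take a class and resample all its violated members. \emph{Round} $n$ consists of one step for each class of length at most $n$.

Let $\rho_K(\omega)$ be the assignment after rounds $1,\dots,K-1$, and let $L$ be the number of steps in these rounds. Make two variables adjacent if they share a constraint of length less than $K$. This graph has bounded degree. Let $F_K(y)$ consist of the $(y',i)$ with $i\le L$ and $y'$ at distance at most $L$ from $y$. Then (a) holds for a suitable $b_K$.

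At any moment, and for any finite set $D$, take all past resamplings that meet $D$. Close this set downward: with each resampling, include the earlier ones that share a variable with it. The result is a finite heap $t$ under $D$. Each piece reads exactly the values that caused it to be resampled, and a constraint with domain $D$ placed on top reads the current values. During the first $L$ steps, all these entries lie in $F_K(D)$.

Parts (b) and (c) now follow from this claim: \emph{if $B\in\C$ is violated at a moment when rounds $1,\dots,n-1$ are complete, then the corresponding pyramid $tB$ has length at least $n$.} We induct on $n$. The claim is clear if $\ell(B)\ge n$. Otherwise $B$ was examined in round $n-1$. Either it was resampled then, or it was satisfied and one of its variables has been resampled since. In both cases $t$ contains a resampling made after round $n-2$ was complete. By induction $\ell(t)\ge n-1$, so $\ell(tB)\ge n$.
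\end{proof}

By (b), a random table satisfies, for every constraint $E$ on $Y$,
\begin{equation}\label{eq:HSS}
\P[\rho_K(\omega)\text{ violates }E]\le\P[E]\,H_1(\dom(E)).
\end{equation}

\begin{lemma}\label{lem:exist}
Let $\C$ be a convergent Borel CSP, and let $\cE$ be a finite, possibly empty, family of constraints with $\sum_{E\in\cE}\P[E]H_1(\dom(E))<1$. Then $\C\cup\cE$ has a solution.
\end{lemma}

\begin{proof}
A given member of $\C$ is violated by $\rho_K(\omega)$ with probability at most $\tail_1(K)$. By \eqref{eq:tail} and \eqref{eq:HSS}, every finite subset of $\C\cup\cE$ has a solution. Apply compactness.
\end{proof}

Let $\C_K$ be the CSP on $Y\times\N$ consisting of the constraints $\widehat{tB}$, where $B\in\C$, the heap $t$ is under $\dom(B)$, $\ell(tB)\ge K$, and $\dom(\widehat{tB})\subseteq F_K(\dom(B))$. By (b), $\rho_K$ maps $\Sol(\C_K)$ into $\Sol(\C)$. Each $B$ contributes finitely many constraints to $\C_K$. So, by (a), $\C_K$ is locally finite if $\C$ is.

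\subsection{Presentations}

A \emph{presentation} of a CSP $\B$ on $X$ is a triple $(Y,\C,\rho)$, where $\C$ is a Borel CSP on $Y$ and $\rho\colon[m]^Y\to[m]^X$ maps $\Sol(\C)$ into $\Sol(\B)$. We require $\rho(h)(x)$ to be a Borel function of $x$ and $h|S(x)$, for a Borel assignment of sets $S(x)\subseteq Y$ of bounded size. This is a variant of the reductions in \cite{Ber23}.

For a partial assignment $g$, let $E/g$ be the constraint on $\dom(E)\setminus\dom(g)$ that forbids the patterns which, together with $g$, violate $E$. For a CSP $\D$, let $\D/g=\{E/g:E\in\D\}$. Given a presentation with $\C$ convergent, a number $K$, and a Borel partial table $g$, put
\begin{equation}\label{eq:new}
Y'=(Y\times\N)\setminus\dom(g),\qquad \rho'(h)=\rho(\rho_K(g\cup h)),\qquad S'(x)=F_K(S(x))\cap Y'.
\end{equation}
For every Borel CSP $\C'\supseteq\C_K/g$ on $Y'$, the triple $(Y',\C',\rho')$ is a presentation, and $\rho'(\Sol(\C'))\subseteq\rho(\Sol(\C))$.

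\section{Proof of the Baire-measurable LLL}\label{sec:Baire}

\subsection{Proof outline}

Up to an error of small weight, the color of a point is decided by a bounded number of table entries. We fix those entries around each point of a sparse set and forbid the error. This inflates the probabilities of the other constraints by a constant factor and a small exponential factor. Taking $K$ large absorbs the first, and the slack absorbs the second. The new problem is again convergent, so the step can be repeated.

\subsection{Sparse sets}\label{subsec:sparse}

Let $\B$ be a Borel CSP with slack on $X$. For finite $D\subseteq X$ with $|D|\ge2$, let $\spn(D)$ be the least total size of a connected family of edges of $\cH(\B)$ that covers $D$, or $\infty$ if there is none. Let $\spn(D)=0$ if $|D|\le1$. Then $\spn(D\cup D')\le\spn(D)+\spn(D')$ whenever $D$ meets $D'$. So $\spn(\{x,y\})$ is an extended metric. Write $\Ball(A,r)$ for the set of points at distance at most $r$ from a point or set $A$. Since $\B$ is convergent, balls of a given radius around points have bounded size.

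\begin{lemma}\label{lem:sparse}
Suppose $\cH(\B)$ is dispersed, and let $r,M\ge1$. Then $X$ is a countable union of Borel sets $A$ such that the balls $\Ball(a,r)$, $a\in A$, are disjoint and every finite set $D$ meets at most $1+\spn(D)/M$ of them.
\end{lemma}

\begin{proof}
Let $R=r+M$, and let $b$ bound the size of an $R$-ball. Partition $X$ into countably many $\frac1{bM}$-thin Borel sets. Classify the points $x$ by which parts meet $\Ball(x,R)$. For each resulting class $A'$, the set $\Ball(A',R)$ is $\frac1M$-thin, with some threshold $k_0$. Split $A'$ into Borel sets $A$ whose points are pairwise more than $2R+k_0$ apart.

Every edge $Q$ meets at most $\max\{1,|Q|/M\}$ of the balls $\Ball(a,R)$, $a\in A$. This follows from thinness if $|Q|\ge k_0$, and from separation otherwise.

Suppose $\spn(D)<\infty$ and $D$ meets $j\ge2$ of the balls $\Ball(a,r)$. Let $\mathcal F$ be a connected family of edges that covers $D$ and has total size $\spn(D)$. From each of the $j$ balls $\Ball(a,r)$, a chain of distinct edges in $\mathcal F$ leads to another of them. Its total size exceeds $M$. Take its shortest initial segment of total size at least $M$. Every edge of this segment meets $\Ball(a,R)$. So the sum of $\min\{|Q|,M\}$ over the $Q\in\mathcal F$ that meet $\Ball(a,R)$ is at least $M$. Summing over the $j$ balls gives
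\[
jM\le\sum_{Q\in\mathcal F}\min\{|Q|,M\}\max\{1,|Q|/M\}=\spn(D).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{theo:Baire}}

By Lemmas~\ref{lem:conv} and~\ref{lem:exist}, $\B$ has a solution, which we use outside the given invariant comeager set. So we may take $X$ to be that set and assume that $\cH(\B)$ is dispersed.

We use presentations with $Y\subseteq X\times\N^n$. Let $\pi\colon Y\to X$ be the projection, and give each constraint on $Y$ the length
\[
\ell(E)=\max\{\|E\|,\ \spn(\pi(\dom(E)))\}.
\]
Then $\ell(E/g)\le\ell(E)$, and $\ell(\hat t\,)\le\ell(t)$ for every pyramid $t$. Call a presentation \emph{good} if $\C$ is convergent for this length and there is $r$ with $\pi(S(x))\subseteq\Ball(x,r)$ for all $x$. The presentation $(X,\B,\mathrm{id})$ is good, since $\ell(B)=\|B\|$ for $B\in\B$.

\begin{lemma}\label{lem:pin}
Let $(Y,\C,\rho)$ be a good presentation. Then $X$ is a countable union of Borel sets $A$ with the following property. There are a good presentation $(Y',\C',\rho')$ and a Borel map $f_A\colon A\to[m]$ such that $\rho'(\Sol(\C'))\subseteq\rho(\Sol(\C))$ and every member of $\rho'(\Sol(\C'))$ extends $f_A$.
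\end{lemma}

\begin{proof}
Let $\C$ be $(\lambda,C)$-convergent, and let $s\ge1$ bound $|S(x)|$. Fix $1<\beta\le2$ with $\beta^3<\lambda$, and let $\theta=\frac14\log\beta$. Using \eqref{eq:tail}, choose $J$, and then $b$, $K\ge J$, and $M\ge1$, so that
\[
\tail_{\beta^2}(J)\le\theta/s,\qquad b=sb_J,\qquad \tail_{\beta^3}(K)\le\theta m^{-b},\qquad m^{b/M}\le\beta.
\]
Let $\cL(x)=\bigcup_{y\in S(x)}\cL_{J,K}(y)$. By averaging, there is a Borel choice of maps $g_x\colon F_J(S(x))\to[m]$ with
\begin{equation}\label{eq:pin}
\sum_{t\in\cL(x)}\beta^{2\ell(t)}\,\P[\hat t/g_x]\le\theta.
\end{equation}
By Lemma~\ref{lem:MT}(a), $F_K(S(x))$ projects into $\Ball(x,r')$, where $r'=r+b_K$. Let $A$ be one of the sets given by Lemma~\ref{lem:sparse} for $r'$ and $M$. Put $g=\bigcup_{a\in A}g_a$, define $Y'$ and $\rho'$ by \eqref{eq:new}, and let
\[
\C'=\C_K/g\ \cup\ \{\hat t/g: a\in A,\ t\in\cL(a)\}.
\]

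We claim that $\C'$ is $\beta$-light. For any pyramid $t$, the map $g$ fixes at most $b(1+\ell(t)/M)$ entries of $\dom(\hat t\,)$. Therefore
\[
\P[\hat t/g]\le m^b\beta^{\ell(t)}\P[t].
\]
So $\C_K/g$ contributes at most $m^b\,\tail_{\beta^3}(K)\le\theta$ to the load at any entry. The sets $F_K(S(a))$, $a\in A$, are disjoint. Hence $\hat t/g=\hat t/g_a$ for $t\in\cL(a)$, and by \eqref{eq:pin} the second part of $\C'$ also contributes at most $\theta$. The same estimates show that every member of $\C'$ has probability less than $1$, so none has an empty domain. This proves the claim, and the new presentation is good.

If $h\in\Sol(\C')$ and $a\in A$, then by Lemma~\ref{lem:MT}(c), $\rho_K(g\cup h)$ agrees with $\rho_J(g\cup h)$ on $S(a)$. The latter values depend only on $g_a$. Thus $\rho'(h)(a)$ is a Borel function of $a$ alone, and we call it $f_A(a)$.
\end{proof}

Let $U_1,U_2,\dots$ be a base of nonempty open sets. Apply Lemma~\ref{lem:pin} repeatedly, choosing at stage $n$ a set $A_n$ that is nonmeager in $U_n$. The sets $\rho(\Sol(\C))$ form a decreasing sequence of compact subsets of $\Sol(\B)$, and they are nonempty by Lemma~\ref{lem:exist}. Any $f$ in their intersection extends every $f_{A_n}$. So $f$ is Borel on the Borel set $\bigcup_nA_n$. This set is nonmeager in every $U_n$ and hence comeager. \qed

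\subsection{Proof of Theorem~\ref{theo:iff}}

Theorem~\ref{theo:Baire} gives (ii)$\Rightarrow$(i). For the converse we diagonalize in the manner of the graph $G_0$ of \cite{KST}. Fix a countable base of nonempty open sets. Let $Q(U,\epsilon,k)$ be the union of the edges $D$ with $|D|\ge k$ and $|D\cap U|>\epsilon|D|$. Call a basic set $U$ \emph{$\epsilon$-small} if $Q(U,\epsilon,k)$ is meager for some $k$.

Suppose that for each rational $\epsilon\in(0,1)$ the union of the $\epsilon$-small sets is dense. Delete the saturations of the complements of these unions, and of all the meager sets $Q(U,\epsilon,k)$. On the invariant comeager Borel set that remains, the $\epsilon$-small sets are $\epsilon$-thin and form a cover. So (ii) holds.

Thus, if (ii) fails, there are $\epsilon\in(0,1)$ and a nonempty open set $O$ with no $\epsilon$-small basic subset. List the basic subsets of $O$ as $U_1,U_2,\dots$. The hypergraph $\cH$ is a countable union of Borel families of pairwise disjoint edges \cite[proof of Lemma 7.3]{KM}. Hence, for each $j$, there is a Borel family $\cH_j$ of disjoint edges $D$ of a common size $k_j$, as large as we like, that has nonmeager union and satisfies $|D\cap U_j|>\epsilon k_j$.

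On each $D\in\cH_j$, forbid the patterns that are constant on $D\cap U_j$. This constraint has probability at most $m^{1-\epsilon k_j}$. If the $k_j$ grow fast enough, \eqref{eq:light} holds with $\lambda=2^{\epsilon/4}$, so the CSP has slack. A Baire-measurable function is constant on $U_j\setminus N$ for some $j$ and some meager set $N$. The saturation of $N$ is meager, so some $D\in\cH_j$ avoids $N$, and its constraint is violated. Thus (i) fails. \qed

\section{Proof of the measurable LLL}\label{sec:meas}

\subsection{Proof outline}

Throughout this section, length means size. Let $\B$ be a Borel CSP with slack on $X$. By the Feldman--Moore theorem, we may replace $\mu$ by a measure that dominates it and for which saturations of null sets are null. Since $\B$ has a solution, invariant null sets may be discarded.

In \S\ref{subsec:reveal} we fix almost all variables of a locally finite problem while keeping it light. In \S\ref{subsec:lf} we iterate this to solve any CSP that has a locally finite light presentation. In \S\ref{subsec:trim} we construct such a presentation for a subexponential CSP.

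Random choices are made Borel by the following argument, familiar from \cite{AW}.

\begin{lemma}\label{lem:derand}
Let $x\mapsto F(x)$ be a Borel assignment of finite subsets of a standard Borel space $Z$. For $\omega\colon Z\to[n]$, let $\Theta_x(\omega)$ be a bounded nonnegative Borel function of $x\in X$ and $\omega|F(x)$. For every $\delta>0$, some Borel $\omega$ satisfies $\int\Theta_x(\omega)\,d\mu\le\int\E\Theta_x\,d\mu+\delta$, where $\E$ refers to independent uniform values.
\end{lemma}

\begin{proof}
View $Z$ as a subset of $\{0,1\}^\N$. For large $R$, the first $R$ bits separate the points of $F(x)$ for all $x$ outside a set of arbitrarily small measure. Let $\omega$ be a uniformly random function of the first $R$ bits, and apply Fubini's theorem.
\end{proof}

\subsection{Partial assignments}\label{subsec:reveal}

As in \cite{Beck91,FG,Ber23}, we reveal variables in turn and skip those in danger. Here danger is measured by sums over constraints, and the slack gives these sums a negative drift.

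\begin{lemma}\label{lem:reveal}
Let $1<\beta\le2$ and $\delta>0$. The following holds for all large $K$. Let $\D$ be a locally finite Borel CSP on $Z$ whose constraints have size at least $K$, with $\sum_{E\ni z}\beta^{5\|E\|}\P[E]\le1$ for all $z$. Then each $\omega\colon Z\to[m]$ has a restriction $g_\omega$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item whether $z\in\dom(g_\omega)$ is a Borel function of $z$ and the values of $\omega$ on a finite set that depends only on $z$, in a Borel way;
\item $\D/g_\omega$ is $\beta$-light for every $\omega$;
\item for random $\omega$, we have $\P[z\notin\dom(g_\omega)]\le\delta$ for every $z$, and $\E\,\P[E/g_\omega]=\P[E]$ for every constraint $E$ on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $y$ and $z$, possibly equal, \emph{$k$-neighbors} if they share a constraint of size $k$. A point lies in at most $m^k$ such constraints, so it has at most $km^k$ $k$-neighbors. Partition $Z$ into Borel sets $Z_1,Z_2,\dots$ so that, for every $y$, each $Z_i$ contains at most one point that shares a constraint with $y$. For a partial assignment $g$, any $y\in Z$, and $k\ge K$, let
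\[
\Phi_{y,k}=\sum_{E\ni y,\ \|E\|=k}\beta^{2|\dom(E)\setminus\dom(g)|}\,\P[E/g].
\]
Start with $g=\varnothing$, so that $\Phi_{y,k}\le\beta^{-3k}$. At step $i$, \emph{reveal} $z\in Z_i$ by setting $g(z)=\omega(z)$ if, before this step and for all $k\ge K$,
\begin{equation}\label{eq:rule}
\Phi_{z,k}\le\beta^{-2k}\qquad\text{and}\qquad\Phi_{y,k}\le\beta^{-k}\ \text{ for every $k$-neighbor $y$ of $z$}.
\end{equation}
Let $g_\omega$ be the final map. Local finiteness gives (a).

The sum $\Phi_{y,k}$ changes only when a $k$-neighbor of $y$ is revealed, and at most one is revealed per step. It is at most $\beta^{-k}$ before such a step and grows by a factor of at most $m$. So $\Phi_{y,k}\le m\beta^{-k}$ at all times. For large $K$ we have $\sum_{k\ge K}m\beta^{-k}\le\frac12\log\beta<1$, which bounds the loads. As the bound also holds at revealed points $y$, no constraint is violated outright. This gives (b).

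The set revealed at step $i$ is independent of $\omega|Z_i$. So $\P[E/g]$ is a martingale. It stabilizes after a fixed number of steps, which gives the second part of (c).

For the first part, fix $y$ and $k$, and condition on the history before a step at which a $k$-neighbor $z$ of $y$ is revealed. Let $a$ be the part of $\Phi_{y,k}$ coming from constraints that contain $z$. Then $a\le\Phi_{z,k}\le\beta^{-2k}$. The increment $\xi$ of $\Phi_{y,k}$ satisfies
\[
|\xi|\le ma\qquad\text{and}\qquad\E\xi=-(1-\beta^{-2})a.
\]
Let $c=(1-\beta^{-2})/m^2$ and $\sigma=c\beta^{2k}$. Then $\sigma a\le c$ and $|\sigma\xi|\le1$, so
\[
\E e^{\sigma\xi}\le1-\sigma(1-\beta^{-2})a+\sigma^2m^2a^2\le1.
\]
Thus both $\Phi_{y,k}$ and $\exp(\sigma\Phi_{y,k})$ are supermartingales. By Markov's inequality, at any fixed step,
\[
\P[\Phi_{y,k}>\beta^{-2k}]\le\beta^{-k}\qquad\text{and}\qquad\P[\Phi_{y,k}>\beta^{-k}]\le e^{1-c\beta^k}.
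\]
So \eqref{eq:rule} fails with probability at most $\sum_{k\ge K}(\beta^{-k}+km^ke^{1-c\beta^k})$, which is at most $\delta$ for large $K$.
\end{proof}

\subsection{Locally finite presentations}\label{subsec:lf}

For a family $\cE$ of constraints, let $w_\beta(\cE)=\sum_{E\in\cE}\beta^{\|E\|}\P[E]$. A \emph{state} consists of:
\begin{itemize}
\item a presentation $(Y,\C,\rho)$ of $\B$ and a number $\beta$ such that $\C$ is locally finite and $\beta$-light;
\item a Borel map $f\colon X\to[m]$;
\item a Borel assignment of finite families $\cE_x$ of constraints on $Y$ such that $\rho(h)(x)=f(x)$ whenever $h$ violates no member of $\cE_x$.
\end{itemize}
Its \emph{error} is $\err(x)=\min\{1,w_\beta(\cE_x)\}$. We allow $\cE_x$ to contain the constraint $\bot$ that has empty domain and is always violated; then $\err(x)=1$. Note that $H_1(D)\le\beta^{|D|}$ for $\C$, by Lemmas~\ref{lem:log} and~\ref{lem:conv}.

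\begin{lemma}\label{lem:step}
Given $\epsilon>0$ and a state with $\int\err\,d\mu\le\epsilon$, there is a state with $\int\err'\,d\mu\le\epsilon/2$ and $\mu(f'\ne f)\le2\epsilon$.
\end{lemma}

\begin{proof}
Let $\gamma=\beta^{1/6}$ and $\delta=\epsilon/10$, and let $s\ge1$ bound $|S(x)|$. Choose $J$ with $\tail_\gamma(J)\le\delta/s$. Since $\gamma^5<\beta$, \eqref{eq:tail} lets us choose $K\ge J$ so that Lemma~\ref{lem:reveal} applies to $\C_K$, with $\gamma$ and $\delta/(sb_J)$ in place of $\beta$ and $\delta$.

Given a table $\omega$, let $g=g_\omega$ and $\C'=\C_K/g$, and define $Y'$ and $\rho'$ by \eqref{eq:new}. Then $\C'$ is locally finite and $\gamma$-light. Put $f'=\rho(\rho_J(\omega))$ and
\[
\cE'_x=\begin{cases}\{\hat t/g: y\in S(x),\ t\in\cL_{J,K}(y)\}&\text{if }F_J(S(x))\subseteq\dom(g),\\ \{\bot\}&\text{otherwise.}\end{cases}
\]
If $h$ violates no member of $\cE'_x$, then $\rho_K(g\cup h)=\rho_J(g\cup h)=\rho_J(\omega)$ on $S(x)$, by Lemma~\ref{lem:MT}. So $\rho'(h)(x)=f'(x)$. Every Borel $\omega$ therefore gives a state, with $\gamma$ in place of $\beta$.

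For random $\omega$, Lemma~\ref{lem:reveal}(c) gives $\E\,\err'(x)\le\delta+s\,\tail_\gamma(J)\le2\delta$. If $f'(x)\ne f(x)$, then $\rho_J(\omega)$ violates a member of $\cE_x$. By \eqref{eq:HSS}, this has probability at most $\err(x)$. Hence $\Theta_x=\mathbf 1[f'(x)\ne f(x)]+4\,\err'(x)$ satisfies $\int\E\Theta_x\,d\mu\le1.8\,\epsilon$. Lemma~\ref{lem:derand} gives a Borel $\omega$ with $\int\Theta_x\,d\mu\le2\epsilon$.
\end{proof}

\begin{prop}\label{prop:lf}
If $\B$ has a presentation $(Y,\C,\rho)$ with $\C$ locally finite and $\beta$-light for some $\beta$, then $\B$ has a $\mu$-measurable solution.
\end{prop}

\begin{proof}
Start with any Borel $f$ and with $\cE_x=\{\bot\}$, and iterate Lemma~\ref{lem:step}. The $n$th state satisfies $\int\err_n\,d\mu\le2^{-n}$ and $\mu(f_{n+1}\ne f_n)\le2^{1-n}$. So on an invariant conull Borel set, $\err_n\to0$ and $f_n$ converges pointwise to a Borel map $f$.

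Let $B\in\B$ have its domain in this set. For large $n$ we have $f_n=f$ on $\dom(B)$ and $\sum_{x\in\dom(B)}\err_n(x)<1$. By Lemma~\ref{lem:exist}, the CSP of the $n$th state has a solution that violates no member of $\cE_x$ for any $x\in\dom(B)$. Its image is a solution to $\B$ that agrees with $f$ on $\dom(B)$. Thus $f$ does not violate $B$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:meas}}\label{subsec:trim}

Let $\B$ be subexponential. We construct the presentation required by Proposition~\ref{prop:lf}, after discarding invariant null sets. The idea is to shorten the large constraints so that almost every point survives in only finitely many of them. Constraints are also shortened to gain local finiteness in the computable setting \cite{RS}. Here we may have to delete almost all variables of a constraint, so we must find variables whose values are not forced.

Fix $1<\lambda\le2$ and $C$ such that $\B$ is $(\lambda^2,C)$-convergent. Heaps, and the objects of Lemma~\ref{lem:MT}, now refer to $\B$. Write $H=H_\lambda$, $\kappa=\kappa_\lambda$, and $\epsilon=\frac14\log\lambda$. Let
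\[
u(D)=\kappa(D)-|D|\log m,\qquad\text{so that}\qquad e^{u(D)}=m^{-|D|}H(D).
\]
For every $x$,
\begin{equation}\label{eq:sum}
\sum_{B\ni x}\lambda^{\|B\|}\,\P[B]\,H(\dom(B))=H(\{x\})-1\le C.
\end{equation}

\smallskip
\noindent\emph{Step 1: splitting the constraints.}
For each $j$, the set of $x$ such that $\nn_k(x)>e^{k/j}$ for some $k\ge n$ has measure at most $2^{-j}$ once $n$ is large. By the Borel--Cantelli lemma, there is a sequence $\delta_k\to0$, with $\delta_k\ge k^{-1/2}$, such that almost every point lies in only finitely many of the sets
\[
V_k=\{x:\nn_k(x)>e^{\delta_kk}\}.
\]
We may assume that every point does.

Choose $R$ with $\tail_\lambda(R)\le\epsilon/2$, and a positive integer $L\ge2\epsilon^{-1}\log C$. Let $B\in\B$ have domain $D$ and size $k$. Using the metric of \S\ref{subsec:sparse}, put $W_i=D\cap\Ball(V_k,iR)$. Choose $0\le i<L$ with $|W_{i+1}\setminus W_i|\le k/L$, and let
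\[
W=W(B)=W_i,\qquad T=T(B)=D\setminus W_i.
\]
Then $T\cap V_k=\varnothing$. Each point lies in $W(B)$ for only finitely many $B$. This is because its $LR$-ball meets finitely many $V_k$, and it lies in finitely many constraints of each size.

A pyramid of length less than $R$ whose support meets both $T$ and $W$ must meet $W_{i+1}\setminus W_i$. Since $\kappa(\{x\})\le\log C$ for all $x$, we get $\kappa(T,W)\le\epsilon k/2+(k/L)\log C\le\epsilon k$. As $\kappa(T)+\kappa(W)=\kappa(D)+\kappa(T,W)$, it follows that
\[
u(T)+u(W)\le u(D)+\epsilon k.
\]
Say that $B$ is of \emph{type I} if $u(T)\le-\epsilon k$, and of \emph{type II} otherwise. For type II, let $B^*=\{\varphi|W:\varphi\in B\}$. Then
\begin{equation}\label{eq:II}
\P[B^*]\,H(W)\le|B|\,e^{u(D)+2\epsilon k}=\lambda^{k/2}\,\P[B]\,H(D).
\end{equation}
By \eqref{eq:sum}, the right side is less than $1$ for large $k$. In particular, $W$ is then nonempty.

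\smallskip
\noindent\emph{Step 2: flexible points.}
Choose $0<\gamma<1$ so that $\gamma\log m\le\epsilon/2$ and every distribution on $[m]$ with an atom larger than $1-\gamma$ has entropy at most $\epsilon/2$. Then choose $J$, $\beta>1$, and $K\ge J$, in this order, so that
\[
\tail_\lambda(J)\le\frac\gamma4,\qquad\beta^2\le\lambda^{1/4},\qquad\beta^{2b_J}(1-\gamma)\le1-\frac{3\gamma}4,\qquad\tail_{\beta^2}(K)\le\frac16\log\beta.
\]
Call $x$ \emph{flexible} if, for a random table, $\P[\rho_J(\omega)(x)=a]\le1-\gamma$ for every $a\in[m]$.

Let $B$ be of type I and size $k$. By \eqref{eq:HSS}, each value of $\rho_J(\omega)|T$ has probability at most $e^{u(T)}\le e^{-\epsilon k}$. So this random variable has entropy at least $\epsilon k$. By subadditivity of entropy, $T$ contains at least $\gamma k$ flexible points. Put $c=\gamma/b_K^2$. Greedily select a set $T^*(B)\subseteq T$ of at least $ck$ flexible points $x$ whose sets $F_K(x)$ are disjoint.

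For flexible $x$ and $a\in[m]$, let $\mathcal A(x,a)$ consist of the constraints $\hat t$ for $t\in\cL_{J,K}(x)$, together with the constraint on $F_J(x)$ that is violated when $\rho_J(\omega)(x)=a$. All their domains lie in $F_K(x)$. If $\rho_K(\omega)(x)=a$, then $\omega$ violates one of them, by Lemma~\ref{lem:MT}(c). Moreover,
\begin{equation}\label{eq:flex}
w_{\beta^2}(\mathcal A(x,a))\le\tail_\lambda(J)+\beta^{2b_J}(1-\gamma)\le1-\gamma/2.
\end{equation}

\smallskip
\noindent\emph{Step 3: keeping few points.}
Let $r_k=\lceil k\sqrt{\delta_k}\rceil=o(k)$. Choose $k_1<k_2<\cdots$ so that
\[
r_k\le2^{-j-1}ck\quad\text{for }k\ge k_j,\qquad\text{and}\qquad\sum_{k\ge k_j}\exp(\delta_kk-2^{-j}ck/8)\le2^{-j}.
\]
Fix $j$ and consider the constraints of type I with sizes in $[k_j,k_{j+1})$. Given $U\subseteq X$, let $U'$ be the union of $U$ and those sets $T^*(B)$ for which $|T^*(B)\cap U|<r_{\|B\|}$. Then $|T^*(B)\cap U'|\ge r_{\|B\|}$ for every $B$ under consideration.

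Let $U$ contain each point independently with probability $2^{-j}$. A point that lies in some $T^*(B)$ with $\|B\|=k$ is outside $V_k$, so it lies in at most $e^{\delta_kk}$ such sets. The Chernoff bound therefore gives $\P[x\in U']\le2^{1-j}$ for every $x$. By Lemma~\ref{lem:derand}, some Borel $U$ has $\mu(U')\le2^{2-j}$. Choose $Q(B)\subseteq T^*(B)\cap U'$ of size $r_{\|B\|}$.

Doing this for all $j$ defines $Q(B)$ for every $B$ of type I and size at least $k_1$. By the Borel--Cantelli lemma, almost every point lies in only finitely many sets $Q(B)$. Again we may assume that every point does.

\smallskip
\noindent\emph{Step 4: the presentation.}
Let $N\ge k_1$ be large. Let $\C$ be the CSP on $X\times\N$ with the following constraints.
\begin{enumerate}[label=(\arabic*)]
\item For each $B\in\B$ with $\|B\|<N$: the constraints that $B$ contributes to $\B_K$.
\item For each $B$ of type I with $\|B\|\ge N$, each $\varphi\in B$, and each choice of $E_x\in\mathcal A(x,\varphi(x))$ for $x\in Q(B)$: the constraint that is violated when all the $E_x$ are.
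\item For each $B$ of type II with $\|B\|\ge N$: the constraints $\widehat{tB^*}$ with $t$ under $W(B)$ and with domain contained in $F_K(W(B))$.
\end{enumerate}
If $\rho_K(\omega)$ violates some $B\in\B$, then $\omega$ violates one of these, by Lemma~\ref{lem:MT}(b) and Step 2. So $(X\times\N,\C,\rho_K)$ is a presentation of $\B$. Each $B$ contributes finitely many constraints, with domains inside $F_K(\dom(B))$, $F_K(Q(B))$, or $F_K(W(B))$ in the three cases. By Steps 1 and 3, $\C$ is locally finite.

It remains to show that $\C$ is $\beta$-light. Fix an entry $(z,i)$. Family (1) contributes at most $\tail_{\beta^2}(K)\le\frac16\log\beta$ to its load.

In family (2), the $E_x$ have disjoint domains, so their weights multiply. The entry lies in $F_K(x)$ for at most $b_K$ points $x$, and each $x$ lies in $Q(B)$ for at most $e^{\delta_kk}$ pairs $(B,\varphi)$ with $\|B\|=k$. By \eqref{eq:flex}, this family contributes at most
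\[
b_K\sum_{k\ge N}e^{\delta_kk}(1-\gamma/2)^{r_k}.
\]
This tends to $0$ as $N\to\infty$, since the $k$th term is at most $\exp(-\gamma k^{3/4}/4)$ for large $k$.

For family (3), put $v(B)=\beta^{2\|B\|}\,\P[B^*]\,H(W(B))$. By \eqref{eq:sum} and \eqref{eq:II}, the sum of $v(B)$ over the relevant $B$ that contain any given point is at most $C\lambda^{-N/4}$. This bounds the contribution of the $B$ with $z\in W(B)$. If $z\notin W=W(B)$, only heaps $t$ with $z\in\supp(t)$ matter. Apply Lemma~\ref{lem:log} both to $\B$ and to the subfamily of constraints that avoid $z$. It shows that the sum of $\lambda^{\ell(t)}\P[t]$ over these heaps is
\[
H(W)\big(1-e^{-\kappa(W,\{z\})}\big)\le H(W)\,\kappa(W,\{z\}).
\]
So these $B$ contribute at most
\[
\sum_Bv(B)\,\kappa(W(B),\{z\})\le\sum_{\substack{t\text{ pyramid}\\ z\in\supp(t)}}\kappa(t)\sum_{x\in\supp(t)}\ \sum_{B\ni x}v(B)\le C\lambda^{-N/4}\,\tail_\lambda(1).
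\]

Thus the contributions of (2) and (3) tend to $0$ as $N\to\infty$, uniformly over the entries. For large $N$ every load is at most $\frac12\log\beta$ and no domain is empty, so $\C$ is $\beta$-light. Proposition~\ref{prop:lf} completes the proof. \qed

\begin{thebibliography}{FGHMN26}
\small
\bibitem[AW13]{AW} M. Ab\'ert and B. Weiss, \emph{Bernoulli actions are weakly contained in any free action}, Ergodic Theory Dynam. Systems 33 (2013).
\bibitem[AGHR02]{AGHR} N. Alon, J. Grytczuk, M. Ha{\l}uszczak, and O. Riordan, \emph{Nonrepetitive colorings of graphs}, Random Structures Algorithms 21 (2002).
\bibitem[Bec80]{Beck80} J. Beck, \emph{A remark concerning arithmetic progressions}, J. Combin. Theory Ser. A 29 (1980).
\bibitem[Bec91]{Beck91} J. Beck, \emph{An algorithmic approach to the Lov\'asz Local Lemma. I}, Random Structures Algorithms 2 (1991).
\bibitem[Ber19]{Ber19} A. Bernshteyn, \emph{Measurable versions of the Lov\'asz Local Lemma and measurable graph colorings}, Adv. Math. 353 (2019).
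\bibitem[Ber21]{Ber21} A. Bernshteyn, \emph{On Baire measurable colorings of group actions}, Ergodic Theory Dynam. Systems 41 (2021).
\bibitem[Ber23]{Ber23} A. Bernshteyn, \emph{Distributed algorithms, the Lov\'asz Local Lemma, and descriptive combinatorics}, Invent. Math. 233 (2023).
\bibitem[BW23]{BW} A. Bernshteyn and F. Weilacher, \emph{Borel versions of the Local Lemma and LOCAL algorithms for graphs of finite asymptotic separation index}, arXiv:2308.14941.
\bibitem[BY24]{BY} A. Bernshteyn and J. Yu, \emph{Borel Local Lemma: arbitrary random variables and limited exponential growth}, arXiv:2412.11571.
\bibitem[CF69]{CF} P. Cartier and D. Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.
\bibitem[CGH13]{CGH} K. Chandrasekaran, N. Goyal, and B. Haeupler, \emph{Deterministic algorithms for the Lov\'asz Local Lemma}, SIAM J. Comput. 42 (2013).
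\bibitem[CGMPT16]{CGMPT} E. Cs\'oka, {\L}. Grabowski, A. M\'ath\'e, O. Pikhurko, and K. Tyros, \emph{Borel version of the Local Lemma}, arXiv:1605.04877.
\bibitem[DJKW16]{DJKW} V. Dujmovi\'c, G. Joret, J. Kozik, and D. R. Wood, \emph{Nonrepetitive colouring via entropy compression}, Combinatorica 36 (2016).
\bibitem[EL75]{EL} P. Erd\H{o}s and L. Lov\'asz, \emph{Problems and results on 3-chromatic hypergraphs and some related questions}, in: Infinite and Finite Sets, North-Holland, 1975.
\bibitem[FG17]{FG} M. Fischer and M. Ghaffari, \emph{Sublogarithmic distributed algorithms for Lov\'asz Local Lemma, and the complexity hierarchy}, DISC 2017.
\bibitem[FGHMN26]{FGHMN} M. Flin, M. Ghaffari, M. M. Halld\'orsson, Y. Maus, and A. Nolin, \emph{LOCAL LLL in $\mathrm{poly}(\log\log n)$ rounds}, arXiv:2610.17133.
\bibitem[HSS11]{HSS} B. Haeupler, B. Saha, and A. Srinivasan, \emph{New constructive aspects of the Lov\'asz Local Lemma}, J. ACM 58 (2011).
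\bibitem[Har19]{Har} D. G. Harris, \emph{Deterministic algorithms for the Lov\'asz Local Lemma: simpler, more general, and more parallel}, arXiv:1909.08065.
\bibitem[HV17]{HV} N. J. A. Harvey and J. Vondr\'ak, \emph{Short proofs for generalizations of the Lov\'asz Local Lemma: Shearer's condition and cluster expansion}, arXiv:1711.06797.
\bibitem[KM04]{KM} A. S. Kechris and B. D. Miller, \emph{Topics in Orbit Equivalence}, Lecture Notes in Math. 1852, Springer, 2004.
\bibitem[KST99]{KST} A. S. Kechris, S. Solecki, and S. Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. 141 (1999).
\bibitem[KS11]{KS} K. Kolipaka and M. Szegedy, \emph{Moser and Tardos meet Lov\'asz}, STOC 2011.
\bibitem[MT10]{MT} R. A. Moser and G. Tardos, \emph{A constructive proof of the general Lov\'asz Local Lemma}, J. ACM 57 (2010).
\bibitem[RS14]{RS} A. Rumyantsev and A. Shen, \emph{Probabilistic constructions of computable objects and a computable version of Lov\'asz Local Lemma}, Fund. Inform. 132 (2014).
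\bibitem[SS05]{SS} A. D. Scott and A. D. Sokal, \emph{The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz Local Lemma}, J. Stat. Phys. 118 (2005).
\bibitem[She85]{She} J. B. Shearer, \emph{On a problem of Spencer}, Combinatorica 5 (1985).
\bibitem[Vie86]{Vie} G. X. Viennot, \emph{Heaps of pieces, I: basic definitions and combinatorial lemmas}, Lecture Notes in Math. 1234, Springer, 1986.
\end{thebibliography}

\end{document}
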